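# Control Function Estimation of Nonlinear Causal Effects with an Unrestricted Control Function

Claude

*Autonomous unpublished manuscript*

## Abstract

Guo and Small (2016) showed that the control function estimator of a nonlinear treatment effect is a two stage least squares estimator with augmented instruments. These instruments are valid when the errors are independent of the original instruments and the outcome error has a linear regression on the first stage error. We remove the linearity assumption. For an effect with $k$ terms we construct $k$ controls that make the augmented instruments valid for every regression of one error on the other, and we show that any controls with this property must span ours. The resulting estimator needs no tuning. Under regularity conditions that cover polynomial effects, it has the minimax rate at every instrument strength for which consistent estimation is possible. When the error density has finite Fisher information, a one-step update attains the exact local minimax bound over the same range. For an effect of degree $p$ and first stage coefficients of order $\delta$, the asymptotic variance is of order $\delta^{-2}$, against at least $\delta^{-2p}$ for two stage least squares. When linearity does hold, we show that the usual control function estimator can be arbitrarily less efficient than two stage least squares, and we construct an efficient estimator.

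## 1. Introduction

Instrumental variables allow a treatment effect to be estimated when some confounders are unmeasured. If the effect is a linear combination of $k$ known functions of the treatment, two estimators are in common use. Two stage least squares (2SLS) replaces each function by its prediction from the instruments. The control function (CF) method keeps the functions and adds the first stage residual to the outcome regression. Imbens and Wooldridge (2007) suggested that the second method trades robustness for precision.

Guo and Small (2016) explained this trade. Their main result, Theorems 3 to 6, is that CF equals 2SLS with $k-1$ additional instruments. They proved these instruments valid under two assumptions: the errors are independent of the original instruments, and the regression of the outcome error on the first stage error is linear. The second assumption restricts how the unmeasured confounders act. When it fails, CF can be badly biased, and their pretest estimator falls back on 2SLS.

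This paper removes the linearity assumption and finds the best precision available with and without it.

1. We extend the equivalence to arbitrary controls and determine exactly which controls give valid instruments without linearity (Theorems 1 and 2). For a polynomial effect of degree $p$, the first $p$ powers of the residual are exactly enough.
2. We give a least squares estimator that has the minimax rate uniformly over control functions, with no smoothness assumption on them (Theorem 3).
3. We improve this estimator to attain the optimal constant, however slowly the strength of identification diverges (Theorem 5).
4. Under linearity, we show that the claim in Section 3.6 of Guo and Small that CF improves on 2SLS needs a further assumption (Theorem 4). We give an efficient estimator for their model and the exact information that linearity contributes (Theorem 6).

Several ingredients come from earlier work. The CF estimator is the modified nonlinear 2SLS estimator of Amemiya (1975), who found its variance under normal errors. Newey, Powell and Vella (1999) allow a nonlinear control function by approximating it with a growing series, which requires it to be smooth. Han (2020) studies that approach with weak instruments, and Fan et al. (2023) study it with many covariates. Our controls are exact and fixed in number. They come from subtracting from a regressor its average over the exogenous variation, an idea used by Robins, Mark and Newey (1992) and Borusyak and Hull (2023). Here the average is taken at a fixed value of an estimated first stage error.

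For a fixed distribution, efficiency under independence restrictions is treated by Newey (1990) and Poirier (2017), and we do not claim the form of that bound as new. The contribution of Theorem 5 is to attain it over the whole range of instrument strengths. Related results concern finite sets of moment conditions (Dovonon, Atchadé and Doko Tchatoka, 2022) and tests (Lee, 2024). Our update uses the sample splitting of Bickel (1982) and Schick (1986) and the score estimation criterion of Cox (1985) and Hyvärinen (2005).

Section 2 gives the model and the methods. Section 3 relates control functions to 2SLS, and Section 4 gives the efficient estimators. Section 5 evaluates two designs of Guo and Small. Sections 6 and 7 contain discussion and conclusions. Proofs are in the Appendix.

## 2. Set up of model and description of methods

### 2.1 Set up of model

We observe $n$ independent copies of an outcome $y$, a treatment $d$, and a vector $z=(z_1,z_2)$ of covariates and instruments. The model is

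$$y=\beta^\top x+u,\qquad x=(z_1,g(d)),\qquad d=\alpha^\top r+v. \tag{1}$$

Here $g=(g_1,\dots,g_k)$ is known, $g_1(d)=d$, and $1,g_1,\dots,g_k$ are linearly independent. The vector $r$ consists of known functions of $z$ and includes $z_1$. Intercepts are absorbed into $u$ and $v$. A tilde denotes centering at the mean, $L(\cdot\mid\cdot)$ denotes linear projection, and $\sigma_u^2=\operatorname{Var}u$.

Assumptions 3 and 4 of Guo and Small are as follows.

**Assumption I (Independence).** $(u,v)$ is independent of $z$.

**Assumption L (Linearity).** $u=\mu+\rho v+e$ with $E(e\mid v)=0$.

We assume I throughout, and L only in Theorems 4 and 6. Regard the regressor as a function $x(z,v)=(z_1,g(\alpha^\top r+v))$, and average over $z$ with $v$ held fixed:

$$\bar x(v)=E_z\,x(z,v)=(Ez_1,c(v)),\qquad w(z,v)=x(z,v)-\bar x(v).$$

Assumption I gives

$$E(w\mid u,v)=0, \tag{2}$$

so $w$ is a valid instrument whatever $E(u\mid v)$ may be. We measure its strength by

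$$B=E(ww^\top),\qquad N=n\lambda_{\min}(B).$$

For a linear effect without covariates, $N=n\operatorname{Var}(\alpha^\top r)$, which is the usual concentration parameter up to scale.

### 2.2 Description of the averaged control function method

Let $\hat\alpha$ be the slope in the regression of $d$ on $(1,r)$, and let $\hat v_i=d_i-\hat\alpha^\top r_i$. The CF estimator is the coefficient of $x$ in the regression of $y$ on $(1,x,\hat v)$. We change only the controls.

**Algorithm 1: Averaged control function estimator (ACF)**

1. Compute $\hat c_i=n^{-1}\sum_{l=1}^n g(\hat\alpha^\top r_l+\hat v_i)$ for each $i$.
2. Regress $y$ on $(1,x,\hat c)$. The coefficient of $x$ is $\hat\beta^{\rm ACF}$.

If $g(d)=(d,\dots,d^p)$, this is the same as using the controls $\hat v,\dots,\hat v^p$. We write $\hat w_i=x_i-(\bar z_1,\hat c_i)$, where $\bar z_1$ is the sample mean.

### 2.3 Regularity conditions

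To cover weak instruments, we let $\alpha$ depend on $n$. A dot denotes the derivative in a scalar argument, which for $x$ and $w$ is $v$.

**Assumption R.** There are constants $K$ and $p\ge1$ for which the following hold.

(i) The laws of $z$ and $v$ are fixed, $r$ and $v$ have all moments, $Q=\operatorname{Var}r$ is nonsingular, $Eu^6\le K$ and $|\alpha|\le K$. The function $g$ is twice continuously differentiable, with $|g(t)|+|\dot g(t)|+|\ddot g(t)|\le K(1+|t|)^p$.

(ii) $B$ is nonsingular, $\lambda_{\min}\{\operatorname{Var}c(v)\}\ge1/K$, and for almost all $z$ and all $v$,

$$|B^{-1/2}w|+|B^{-1/2}\dot w|\le K(1+|r|)^K(1+|v|)^p.$$

**Lemma 1.** *Given R(i), condition R(ii) holds for large $n$ in each of these cases.*

*(a) $\alpha$ is fixed, and $B$ and $\operatorname{Var}c(v)$ are nonsingular.*

*(b) The $g_j$ are polynomials of degree at most $p$, $v$ has more than $p$ support points, and $B$ is nonsingular. The bounded sequence $\alpha$ is otherwise arbitrary.*

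*(c) There are no covariates, $0\ne\alpha\to0$, and $\operatorname{Var}g(v)$ and $G=E\{\dot g(v)\dot g(v)^\top\}$ are nonsingular. In this case $B=\operatorname{Var}(\alpha^\top r)\{G+o(1)\}$.*

## 3. Relation between control function and two stage least squares

### 3.1 Equivalence for arbitrary controls

Let $X$ and $R$ be the data matrices of $x$ and $r$. Write $M_H$ for the projection onto the orthogonal complement of the columns of $H$.

**Theorem 1.** *Let $H$ be any matrix of controls that contains a constant column, and suppose $M_HX$ has full column rank. The coefficient of $X$ in the regression of $y$ on $(X,H)$ equals the 2SLS estimator with instruments*

$$1,\qquad M_HR,\qquad error.iv=M_{(H,R)}X.$$

*If the span of $H$ contains $\hat v$, only the $k-1$ columns of $error.iv$ belonging to $g_2,\dots,g_k$ can be nonzero.*

When $H=(1,\hat v)$, the matrix $M_HR$ is just $R$ centered, and we recover the equivalence of Guo and Small. Since $\hat c_1$ is $\hat v$ plus a constant, ACF also adds $k-1$ instruments. The substantive question is which controls make the added instruments valid.

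### 3.2 Which controls give valid instruments

Fix $\alpha$ and the laws of $z$ and $v$, with $x$ square integrable and $B$ nonsingular. Let $h(v)$ be a square integrable vector of controls. Call $h$ *valid* if the population version of $error.iv$ is uncorrelated with $u$ for every law of $u$ given $v$ with $Eu^2<\infty$.

An *exponential polynomial* is a finite linear combination of functions $t^je^{at}\cos bt$ and $t^je^{at}\sin bt$.

**Theorem 2.** *(a) Let $\Delta=\bar x(v)-L(\bar x(v)\mid1,h(v))$. The population coefficient of $x$ in the regression of $y$ on $(1,x,h(v))$ is*

$$\beta+\{B+E(\Delta\Delta^\top)\}^{-1}E(\Delta u).$$

*The controls $h$ are valid if and only if each $c_j(v)$ lies almost surely in the span of $1$ and $h(v)$. In that case the coefficient is $\beta$.*

*(b) Let $g$ and $h$ be continuous, with $h$ finite dimensional. The controls $h(\tilde v)$ are valid in every design with bounded $r$ and $v$ and nonsingular $B$ if and only if the span of $1$ and $h$ contains all translates of the $g_j$. Such an $h$ exists if and only if every $g_j$ is an exponential polynomial.*

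When $\operatorname{Var}c(v)$ is nonsingular, $k$ controls are therefore necessary and sufficient, and the minimal span is unique. For a polynomial of degree $p$, a list of controls chosen in advance must span the first $p$ powers of the residual. For a linear spline with a knot, no finite list chosen in advance works, although the $k$ averaged controls remain valid.

### 3.3 Rate of convergence

Let $\varepsilon(u,v)=u-\kappa_0-\kappa^\top\bar x(v)$ be the residual from projecting $u$ on $(1,c(v))$, where $\kappa$ is zero in the covariate positions. Define

$$\zeta=w\varepsilon-E(w\varepsilon\mid z)-E\{\partial_v(w\varepsilon)\,\tilde r^\top\}\,Q^{-1}\tilde r\tilde v .$$

**Theorem 3.** *Suppose I and R hold. The law of $u$ given $v$ may change arbitrarily with $n$.*

*(a) If $N\to\infty$, then*

$$\sqrt n\,B^{1/2}(\hat\beta^{\rm ACF}-\beta)=n^{-1/2}\sum_{i=1}^nB^{-1/2}\zeta_i+O_p(N^{-1/2}),$$

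*where $E\zeta=0$ and $E|B^{-1/2}\zeta|^3$ is bounded. In particular, each contrast $\ell^\top\beta$ is estimated with error $O_p\{(\ell^\top B^{-1}\ell/n)^{1/2}\}$. For a fixed law, the estimator is asymptotically normal with variance $B^{-1}\operatorname{Var}(\zeta)B^{-1}$.*

*(b) For every $n$, every $\ell\neq0$ and every estimator of $\ell^\top\beta$, there are a coefficient $\beta$ and a law of $u$ given $v$, with $Eu^6$ bounded by a constant, under which the error is at least*

$$\tfrac12\min(1,\sqrt N)\,(\ell^\top B^{-1}\ell/n)^{1/2}$$

*with probability at least $1/4$.*

Thus ACF has the minimax rate in every direction. Taking $\ell$ to be the weakest eigenvector of $B$ in (b) shows that $N\to\infty$ is necessary for uniformly consistent estimation.

### 3.4 Comparison with usual two stage least squares

Whatever functions of $z$ it uses as instruments, 2SLS has asymptotic variance at least $\sigma_u^2V^{-1}$, where $V=\operatorname{Var}E(x\mid z)$.

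Take $g(d)=(d,\dots,d^p)$, no covariates, and $\alpha=\delta\alpha_0$ with $\delta$ small. Each $E(d^j\mid z)$ is a monic polynomial of degree $j$ in $\alpha^\top r$. The residual variance of $E(d^p\mid z)$ given the lower ones is therefore at most $E(\alpha^\top r)^{2p}$. Hence the 2SLS variance for the leading coefficient is at least

$$\frac{\sigma_u^2}{\delta^{2p}\,E(\alpha_0^\top r)^{2p}}.$$

By Lemma 1(c) and Theorem 3, the ACF variance is $O(\delta^{-2})$ for all coefficients.

We next consider the usual CF estimator under the assumptions made for it. Put

$$\hat x=L(x\mid1,r)-Ex,\quad \nu=x-L(x\mid1,r,v),\quad A=\operatorname{Var}\hat x,\quad C=\operatorname{Var}\nu.$$

**Theorem 4.** *For a fixed law satisfying I, L and R(i), with $A$ nonsingular, CF has influence function*

$$(A+C)^{-1}(\hat x\tilde u+\nu e).$$

*For a quadratic effect, the ratio of the asymptotic variance of CF to that of 2SLS is unbounded over such laws.*

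If $E(e^2\mid v)$ equals a constant $\sigma_e^2$, the variance reduces to Amemiya's formula

$$(A+C)^{-1}(\sigma_u^2A+\sigma_e^2C)(A+C)^{-1},$$

and CF does improve on 2SLS. Even then, the ordinary 2SLS formula $\sigma_u^2(A+C)^{-1}$ overstates the variance when $\rho\ne0$, because the added instruments are estimated.

## 4. Efficient estimators

### 4.1 Without linearity

Put $\omega(v)=(1+v^2)^p$.

**Assumption F.** The law of $(u,v)$ is fixed and has a density $f$ such that $\sqrt f$ has a square integrable weak gradient. The score $(\psi_1,\psi_2)=-\nabla f/f$ satisfies $E\{\omega(v)\psi_1^2\}<\infty$.

Define

$$s=(w\psi_1,\ \tilde r\psi_2),\qquad \mathcal I=E(ss^\top),$$

and let $\Sigma$ be the $\beta$ block of $\mathcal I^{-1}$.

Fix a list $\chi_1=0,\chi_2,\dots$ of smooth compactly supported functions on $\mathbb R^2$ that is uniformly dense among continuous compactly supported functions. Take $n=2m$.

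**Algorithm 2: Efficient estimator**

1. Split the sample in halves. On the first half compute $\hat\alpha$, $\hat\beta^{\rm ACF}$ and $T=\max\{1,\lambda_{\min}(\sum_i\hat w_i\hat w_i^\top)^{1/10}\}$. Use these estimates to form $\hat u=y-x^\top\hat\beta^{\rm ACF}$ and $\hat v$ in both halves.
2. Among the $\chi_j$ with $j\le T$ and $\|\chi_j\|_{C^2}\le T$, let $\phi_1$ and $\phi_2$ minimize the first-half sums
$$\sum_i\omega(\hat v_i)(\chi^2-2\partial_u\chi)(\hat u_i,\hat v_i)\quad\text{and}\quad\sum_i(\chi^2-2\partial_v\chi)(\hat u_i,\hat v_i),$$
respectively.
3. On the second half form
$$\hat s_i=\big(\hat w_i\phi_1(\hat u_i,\hat v_i),\ (r_i-\bar r)\phi_2(\hat u_i,\hat v_i)\big),$$
taking the averages in $\hat w_i$ and $\bar r$ over that half. Add the $\beta$ block of $(\sum_i\hat s_i\hat s_i^\top)^{-1}\sum_i\hat s_i$ to $\hat\beta^{\rm ACF}$.
4. Exchange the halves and average the two results to obtain $\hat\beta^{\rm EFF}$. Let $\hat\Sigma$ be the average of the two $\beta$ blocks of $(m^{-1}\sum_i\hat s_i\hat s_i^\top)^{-1}$.

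**Theorem 5.** *Suppose I, R and F hold and $N\to\infty$.*

*(a) $\sqrt n\,\Sigma^{-1/2}(\hat\beta^{\rm EFF}-\beta)$ converges in distribution to $\mathcal N(0,I)$, and $\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}\to I$ in probability.*

*(b) There are laws $P_{n,t}$ satisfying I, with coefficients $\beta_t=\beta+\Sigma^{1/2}t/\sqrt n$, such that for every estimator $\check\beta$ and every bounded continuous bowl-shaped loss $\mathcal L$,*

$$\sup_{M}\ \liminf_{n\to\infty}\ \sup_{|t|\le M}E_{n,t}\,\mathcal L\{\sqrt n\,\Sigma^{-1/2}(\check\beta-\beta_t)\}\ \ge\ E\,\mathcal L\{\mathcal N(0,I)\}.$$

*Equality holds for $\hat\beta^{\rm EFF}$.*

*(c) $\Sigma\preceq\sigma_u^2V^{-1}$ whenever $V$ is nonsingular.*

By (c), the estimator is at least as efficient as 2SLS with any functions of $z$ as instruments. By Theorem 3(b), the condition $N\to\infty$ cannot be weakened.

### 4.2 With linearity

Suppose now that L holds, and let $\sigma^2(v)=E(e^2\mid v)$. Let $\xi(v)$ be the residual from the least squares projection of $\bar x(v)$ on $(1,v)$ with weight $1/\sigma^2(v)$. Put

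$$J=E\{\xi\xi^\top/\sigma^2(v)\}.$$

**Algorithm 3: Efficient estimator under linearity**

1. On each half, let $\hat e$ be the residual from regressing $\hat u$ on $(1,\hat v)$, using that half's estimates. Choose $\phi_3$ as in step 2 of Algorithm 2, from a dense list of nonnegative functions of one variable, to minimize $\sum_i\omega(\hat v_i)\{\chi(\hat v_i)^2\hat e_i^2-2\chi(\hat v_i)\}$.
2. Compute $\hat v_i$ and $\hat c_i$ from the full sample. Set $\pi_i=\phi_3(\hat v_i)$, with $\phi_3$ taken from the half that does not contain $i$.
3. Let $\hat\xi_i$ be the residuals from the $\pi$-weighted regression of $(\bar z_1,\hat c_i)$ on $(1,\hat v_i)$, and let $\hat J=n^{-1}\sum_i\pi_i\hat\xi_i\hat\xi_i^\top$. Output
$$\hat\beta^{\rm LIN}=\hat\beta^{\rm EFF}+(\hat\Sigma^{-1}+\hat J)^{-1}\,n^{-1}\sum_i\pi_i\hat\xi_i\,(y_i-x_i^\top\hat\beta^{\rm EFF}).$$

**Theorem 6.** *For a fixed law satisfying I, L, R and F, $\sqrt n(\hat\beta^{\rm LIN}-\beta)$ converges in distribution to*

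$$\mathcal N\{0,(\Sigma^{-1}+J)^{-1}\}.$$

*This variance is the semiparametric efficiency bound under I and L. It is no larger than the asymptotic variance of CF or of 2SLS.*

The matrix $J$, which has rank $k-1$, is exactly the information gained by assuming linearity.

## 5. Numerical comparison

We evaluate the asymptotic formulas for the coefficient of $d^2$ in two simulation designs of Guo and Small. In both designs, $v$ and the coordinates of $z$ are independent standard normal variables.

- Their model (26) has $d=1+z_1/8+z_2/3+z_2^2/8+v$. The error $u$ is standard normal and jointly normal with $v$, with correlation $0.5$.
- Their model (29) has $d=-0.2+z_2+0.2z_2^2+v$ and $u=v^2/2+\mathcal N(0,2)$. It satisfies I but violates L. The true coefficient is $0.2$.

Let $A_*$ be the variance of $L(d^2\mid1,r)$ after projecting out the covariates and $\alpha^\top r$. Let $W_*$ be the variance of the last coordinate of $w$ after projecting out $r$. Then $(A_*,W_*)$ is $(0.01927,0.6889)$ in model (26) and $(1.852,5.318)$ in model (29).

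| Estimator | Model (26) | Model (29) |
|---|---|---|
| 2SLS | $1/A_*=51.9$ | $2.5/A_*=1.35$ |
| CF | $\frac{A_*+0.75(W_*+2)}{(A_*+W_*+2)^2}=0.278$ | inconsistent, bias $\frac1{A_*+W_*+2}=0.109$ |
| ACF | $\frac{A_*+0.75W_*}{(A_*+W_*)^2}=1.069$ | $\frac{2(A_*+W_*)+4.32}{(A_*+W_*)^2}=0.363$ |
| EFF | $\frac1{A_*+W_*/0.75}=1.066$ | $\frac1{(A_*+W_*)/2-0.72}=0.349$ |

Table 1: Asymptotic variances calculated from the formulas above. These are not simulation results.

The CF entries agree closely with the simulations of Guo and Small, who report an error ratio of $0.070$ in the first design and a relative bias of $0.546$ in the second.

In the first design, ACF reduces the variance of 2SLS by a factor of about 49 without using linearity. In the second, where their pretest always selects 2SLS, ACF is consistent and reduces the variance by a factor of 3.7.

## 6. Discussion

The instrument $w$ remains valid under less than independence. It suffices that $E(u\mid z)$ and $E\{u\,g(t+v)\mid z\}$ do not depend on $z$, for each $t$. For a quadratic effect it suffices that $E(u\mid z)$ and $E(uv\mid z)$ are constant. The new part of $w$ is then proportional to $(\alpha^\top\tilde r)v$, an instrument of the form used by Lewbel (2012). Our distributional results do use Assumption I, including the correct specification of the additive first stage.

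Theorem 6 is proved only for a fixed first stage. The search over a list of functions in Algorithms 2 and 3 was chosen to give short proofs under weak conditions, and we have not studied its finite sample behavior.

## 7. Conclusion

The control function method can improve on two stage least squares without assuming a linear control function. One averaged control for each term of the treatment effect gives valid augmented instruments and the optimal rate, and a one-step update gives the optimal constant. Since Algorithm 1 is an ordinary regression and is nearly efficient in both designs of Section 5, it is a natural choice when independence is credible but linearity is in doubt.

## Appendix A. Proof of the theorems

Constants $K$ may change from line to line. We write "poly" for a quantity bounded by a fixed polynomial in the norms of the $r$'s and $v$'s involved. A superscript $\circ$ on $w$ or $\hat w$ means multiplication by $B^{-1/2}$.

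We put $\lambda=\lambda_{\min}(B)$, so that $(n\lambda)^{-1/2}=N^{-1/2}$ and $N\le Kn$. The notation $\langle\cdot,\cdot\rangle$ denotes the sample average of an outer product.

**Proof of Lemma 1.** Case (a) follows from the growth bounds on $g$.

For (b), let $b$ be a unit vector. Then $b^\top w^\circ=\sum_{j\le p}a_j(r)v^j$, where the $a_j$ are polynomials of degree at most $p$. This sum has second moment 1, and the moment matrix of $(1,\dots,v^p)$ is nonsingular, so $\sum_jEa_j^2\le K$. The $a_j$ lie in a fixed finite dimensional subspace of $L^2$. Expanding them in a basis of monomials gives $|a_j|\le K(1+|r|)^p$ almost surely, which yields the envelope. Also, for a unit vector $b\in\mathbb R^k$, $b^\top c$ is a nonconstant polynomial of degree at most $p$, so its variance is positive. Compactness in $(b,\alpha)$ makes this uniform.

For (c), Taylor expansion gives $w=\dot g(v)\alpha^\top\tilde r+O(|\alpha|^2\,\text{poly})$ and $|w|+|\dot w|\le K|\alpha|(1+|r|)^K(1+|v|)^p$. Also $\operatorname{Var}c(v)\to\operatorname{Var}g(v)$. ∎

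**Proof of Theorem 1.** The columns of $M_HX$ lie in the span of $M_HR$ and $M_{(H,R)}X$. The remainder $X-M_HX$ lies in the span of $H$, which is orthogonal to both. Thus the centered first stage fitted values are $M_HX$, and 2SLS equals $(X^\top M_HX)^{-1}X^\top M_Hy$. This is the regression coefficient. If $\hat v$ is in the span of $H$, then $z_1$ and $d$ lie in the span of $(H,R)$, so their residuals vanish. ∎

**Proof of Theorem 2.** (a) By (2), the residual of $x$ on $(1,h(v))$ is $w+\Delta$, its two terms are orthogonal, and $E(wu)=0$. This gives the formula. The population $error.iv$ is $w+\Delta-L(w\mid1,r)$, whose covariance with $u$ is $E(\Delta u)$. Taking $u$ to be each coordinate of $\Delta$ in turn shows that validity is equivalent to $\Delta=0$.

(b) Let $S$ be the span of $1$ and $h$. If $S$ contains all translates of the $g_j$, it contains their averages, since it is finite dimensional. Part (a) then gives validity.

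Conversely, take no covariates, $\alpha=1$, $r$ uniform on $[t,t+\eta]$ and $v$ uniform on $[-M,M]$. If $b^\top w=0$, then $b^\top g$ is constant on $[t-M,t+M]$. By linear independence, this forces $b=0$ when $M$ is large. So $B$ is nonsingular for large $M$.

By (a) and continuity, $\eta^{-1}\int_t^{t+\eta}g_j(t'+\cdot)\,dt'$ agrees on $[-M,M]$ with an element of $S$. For large $M$, restriction to $[-M,M]$ is injective on $S$. The element therefore does not depend on $M$, and the agreement holds on $\mathbb R$. Letting $\eta\to0$ gives $g_j(t+\cdot)\in S$.

Finally, the translates of a continuous function span a finite dimensional space if and only if the function is an exponential polynomial (Anselone and Korevaar, 1964). ∎

**Proof of Theorem 3.** (a) We use the Hoeffding decomposition: a double average of a kernel whose $L^2$ norm is $O(1)$, on and off the diagonal, equals its mean plus its two first order projections plus $O_p(1/n)$.

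Let $a=\hat\alpha-\alpha=Q^{-1}\langle\tilde r,\tilde v\rangle+O_p(1/n)$, and let $\eta_i=w_i-\hat w_i$. Since

$$(\bar z_1,\hat c_i)=n^{-1}\sum_lx\big(z_l,\ v_i+a^\top(r_l-r_i)\big),$$

Taylor expansion gives

$$\eta_i=\frac1n\sum_lw(z_l,v_i)+\frac1n\sum_l\dot x(z_l,v_i)(r_l-r_i)^\top a+O_p(1/n). \tag{3}$$

The remainder is measured in sample $L^2$ norm. In that norm, $\eta=O_p(n^{-1/2})$ and $\hat w^\circ-w^\circ=O_p(N^{-1/2})$.

Let $M$ project out $(1,\hat c)$. Then $Mx=M\hat w$ and $Mu=M(\varepsilon-\kappa^\top\eta)$, so

$$B^{1/2}(\hat\beta^{\rm ACF}-\beta)=\langle\hat w^\circ,M\hat w^\circ\rangle^{-1}\langle\hat w^\circ,M(\varepsilon-\kappa^\top\eta)\rangle .$$

By R(ii), $\kappa$ is bounded and the Gram matrix of $(1,\hat c)$ has an inverse that is $O_p(1)$. By (2) and the definition of $\varepsilon$,

$$\langle\hat w^\circ,(1,\hat c)\rangle=O_p(N^{-1/2}),\qquad\langle(1,\hat c),\varepsilon-\kappa^\top\eta\rangle=O_p(n^{-1/2}).$$

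Hence the inverted matrix is $I+O_p(N^{-1/2})$, and the second factor is

$$\langle w^\circ,\varepsilon\rangle-\langle B^{-1/2}\eta,\varepsilon\rangle-\langle w^\circ,\kappa^\top\eta\rangle+O_p\{(nN)^{-1/2}\}.$$

Insert (3) into the middle term. The kernel $w^\circ(z_l,v_i)\varepsilon_i$ has mean zero, and its only nonzero projection is $E(w^\circ\varepsilon\mid z=z_l)$. The kernel $B^{-1/2}\dot x(z_l,v_i)\varepsilon_i(r_l-r_i)^\top$ has mean $E(\varepsilon\dot w^\circ\tilde r^\top)$ and norm $O(\lambda^{-1/2})$. Thus

$$\langle B^{-1/2}\eta,\varepsilon\rangle=\frac1n\sum_lE(w^\circ\varepsilon\mid z_l)+E(\varepsilon\dot w^\circ\tilde r^\top)a+O_p\{(nN)^{-1/2}\}.$$

In the last term, the kernel $w_i^\circ\,\kappa^\top w(z_l,v_i)$ has mean zero and both of its projections vanish. Therefore

$$\langle w^\circ,\kappa^\top\eta\rangle=-E\{w^\circ\kappa^\top\dot{\bar x}(v)\,\tilde r^\top\}a+O_p(1/n).$$

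Since $\partial_v\varepsilon=-\kappa^\top\dot{\bar x}$, these expressions combine to the stated expansion. The third moment bound follows from R and Hölder's inequality.

(b) Put $\tau=\min(1,\sqrt N)$ and $b=\tau B^{-1}\ell/(n\ell^\top B^{-1}\ell)^{1/2}$, so that $|b|\le1$. Let $u_0$ be standard normal and independent of $(z,v)$. Compare coefficient $\beta$ and error $u_0$ with coefficient $\beta+b$ and error $u_0-b^\top\bar x(v)$.

The two outcomes differ by $b^\top w$. The Kullback–Leibler divergence between the samples is therefore $nb^\top Bb/2\le1/2$, and their total variation distance is at most $1/2$. The targets differ by $\tau(\ell^\top B^{-1}\ell/n)^{1/2}$. Under one of the two laws, any estimator errs by at least half this amount with probability at least $1/4$. ∎

**Proof of Theorem 4.** By Theorem 1, the fitted regressor is the sum of the centered projection of $x$ on $r$ and $error.iv$. The latter is orthogonal in the sample to $1$, $r$ and $\hat v$, and hence to $v$. Its inner product with $u$ thus equals its inner product with $e$.

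Because $\tilde u$ is uncorrelated with $(1,r)$ and $e$ is uncorrelated with $(1,r,v)$, estimating the projection coefficients contributes $O_p(1/n)$. This gives the influence function.

Now take $g(d)=(d,d^2)$ and $u=\rho v+\sigma(v)u_0$, where $v$ and $u_0$ are independent standard normal variables and

$$\sigma^2(v)=1\{|v|>M\}/P(|v|>M),\qquad M>1.$$

The matrices $A$, $C$, $\operatorname{Var}(\hat x\tilde u)$ and the 2SLS variance do not depend on $M$. The only nonzero coordinate $\nu_*$ of $\nu$ satisfies $E(\nu_*\mid v)=v^2-1$, so $E(\nu_*^2e^2)\ge(M^2-1)^2$. The term $\nu_*e$ enters the influence function for the coefficient of $d^2$ with a fixed positive multiplier. That variance therefore diverges as $M\to\infty$. ∎

**Proof of Theorem 5.** Under F, a cutoff argument gives $E(h\psi_j)=E(\partial_jh)$ for continuously differentiable $h\in L^2$ with $\partial_jh\in L^1$. In particular,

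$$E(\psi_1\mid v)=0,\quad E(u\psi_1\mid v)=1,\quad E\psi_2=E(u\psi_2)=0,\quad E(v\psi_2)=1. \tag{4}$$

Let $s^\circ=(w^\circ\psi_1,\tilde r\psi_2)$ and $\mathcal I^\circ=E(s^\circ s^{\circ\top})$. By R and F, $s^\circ$ has a square integrable envelope that does not depend on $n$.

The eigenvalues of $\mathcal I^\circ$ are also bounded below. Indeed, for $S=(b,a)^\top s^\circ$, (4) gives

$$E(S\,a^\top\tilde r\,\tilde v)=a^\top Qa,\qquad E(S\,b^\top w^\circ u)\ge|b|^2-K|a||b|.$$

The Cauchy–Schwarz inequality now gives $|a|+|b|\le K\|S\|_2$.

*Step 1: the estimated scores.* On the first half, put $b=\hat\beta^{\rm ACF}-\beta$, $a=\hat\alpha-\alpha$ and $\theta=(B^{1/2}b,a)$. By Theorem 3 and its proof, $\theta=O_p(n^{-1/2})$, $b=O_p(N^{-1/2})$ and $T^{10}/N\to1/2$ in probability.

Consider all $\chi_j$ whose index and $C^2$ norm are at most $N^{1/10}$. Uniformly over these, replacing residuals by true errors changes either averaged criterion by $O_p(N^{1/5}N^{-1/2})$. By Chebyshev's inequality and a union bound, replacing the average by its expectation changes it by $O_p(N^{1/4}n^{-1/2})$. Both errors tend to zero.

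After integration by parts, the expected criteria are $E\omega(\chi-\psi_1)^2$ and $E(\chi-\psi_2)^2$, up to constants. The list is dense in both norms, and each member is eventually eligible. Hence, with expectations taken over a new observation,

$$E\omega(\phi_1-\psi_1)^2+E(\phi_2-\psi_2)^2=o_p(1). \tag{5}$$

*Step 2: the random part of the update.* Condition on the first half. The normalized score $\hat s_i^\circ$ is the average over $l$ of the following kernel, evaluated at observation $i$ and $z'=z_l$:

$$\hat{\mathcal K}=\Big(B^{-1/2}\{x(z,v)-x(z',v+a^\top(r'-r))\}\phi_1(\hat u,\hat v),\ (r-r')\phi_2(\hat u,\hat v)\Big).$$

This kernel vanishes when $l=i$. Compare it with

$$\mathcal K=s^\circ-\big(w^\circ(z',v)\psi_1,\ \tilde r'\psi_2\big).$$

Setting $a=b=0$ in $\hat{\mathcal K}$ changes it by $O_p(TN^{-1/2})$ in $L^2$. With (5) and R(ii), this gives $\|\hat{\mathcal K}-\mathcal K\|_2=o_p(1)$.

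By (2) and (4), the second term of $\mathcal K$ has mean zero given either argument. The variance bound for double averages therefore gives

$$\frac1m\sum_i\hat s_i^\circ=\frac1m\sum_is_i^\circ+\Big(1-\frac1m\Big)E\hat{\mathcal K}+o_p(n^{-1/2}).$$

The same two facts give $m^{-1}\sum_i|\hat s_i^\circ-s_i^\circ|^2=o_p(1)$. Consequently $m^{-1}\sum_i\hat s_i^\circ\hat s_i^{\circ\top}=\mathcal I^\circ+o_p(1)$.

*Step 3: the mean of the update.* Write

$$\hat u=u^*-b^\top w,\qquad\hat v=v^*-a^\top\tilde r,$$

where $u^*=u-b^\top\bar x(v)$ and $v^*=v-a^\top Er$. The pair $(u^*,v^*)$ is independent of $z$. The remaining perturbations are $O_p(n^{-1/2})\,$poly, even though $b$ may converge arbitrarily slowly.

With a star denoting evaluation at $(u^*,v^*)$,

$$\phi_j(\hat u,\hat v)=\phi_j^*-(\partial_u\phi_j)^*\,b^\top w-(\partial_v\phi_j)^*\,a^\top\tilde r+O_p(T/n)\,\text{poly}.$$

Averaged over $z'$, the factor multiplying $\phi_1$ in $\hat{\mathcal K}$ is

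$$w^\circ-E_{z'}\{\dot w^\circ(z',v)\,\tilde r'^\top\}a+B^{-1/2}\dot{\bar x}(v)\,\tilde r^\top a+O_p\{(nN)^{-1/2}\}\,\text{poly}.$$

Multiply these expansions and take expectations. The products of $\phi_j^*$ with $w^\circ$, $\tilde r$ and $\dot{\bar x}(v)\tilde r^\top$ have mean exactly zero. Products of two perturbations are $O_p\{T(nN)^{-1/2}\}$, and so is the cost of removing the stars from the remaining terms.

The two blocks of $E\hat{\mathcal K}$ are thus, up to $o_p(n^{-1/2})$,

$$-E(w^\circ w^{\circ\top}\partial_u\phi_1)B^{1/2}b-E\{\partial_v(w^\circ\phi_1)\tilde r^\top\}a$$

and

$$-E(\tilde rw^{\circ\top}\partial_u\phi_2)B^{1/2}b-E(\tilde r\tilde r^\top\partial_v\phi_2)a.$$

Integration by parts and (5) give

$$E\hat{\mathcal K}=-E\{(w^\circ\phi_1,\tilde r\phi_2)\,s^{\circ\top}\}\theta+o_p(n^{-1/2})=-\mathcal I^\circ\theta+o_p(n^{-1/2}).$$

The update therefore cancels the initial error $\theta$. Averaging over the halves gives

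$$\sqrt n\,\Sigma^{-1/2}(\hat\beta^{\rm EFF}-\beta)=n^{-1/2}\sum_i\varphi_i+o_p(1),\qquad\varphi=\Sigma^{-1/2}(\mathcal I^{-1}s)_\beta. \tag{6}$$

Here $\operatorname{Var}\varphi=I$ and $|\varphi|\le K|s^\circ|$. The Lindeberg theorem and Step 2 prove (a).

*Step 4: the lower bound.* We first record a differentiability fact. Let $F=\sqrt f$. Suppose

$$\sqrt n|D_1(z,v)|\le K(1+|r|)^K(1+|v|)^p,\qquad\sqrt n|D_2(z)|\le K|\tilde r|.$$

Then, in $L^2$ of the law of $z$ times Lebesgue measure,

$$F(u-D_1,v-D_2)=F\,\{1+\tfrac12(D_1\psi_1+D_2\psi_2)\}+o(n^{-1/2}). \tag{7}$$

To see this, split the increment at $F(u-D_1,v)$. For each $z$, the map $(u,v)\mapsto(u-D_1,v)$ preserves Lebesgue measure. The shift in $v$ therefore contributes $-D_2\,\partial_vF(u-D_1,v)$, with an error whose norm is $o(|D_2|)$ and at most $2|D_2|\|\partial_vF\|_2$. Continuity of translation allows $u-D_1$ to be replaced by $u$.

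For almost every $v$, the shift in $u$ contributes $-D_1\partial_uF$, with an error whose $L^2(du)$ norm is $o(|D_1|)$ and at most $2|D_1|\|\partial_uF(\cdot,v)\|_2$. Dominated convergence and Assumption F give (7).

Now let $(b,a)=n^{-1/2}\mathcal I^{-1}(\Sigma^{-1/2}t,0)$. Then $b=\Sigma^{1/2}t/\sqrt n$ and $|B^{1/2}b|+|a|\le K|t|/\sqrt n$. Define $P_{n,t}$ by the coefficients $(\beta+b,\alpha+a)$ and the errors

$$\big(u_0-b^\top\bar x(v_0),\ v_0-a^\top Er\big),$$

where $(u_0,v_0)$ has density $f$ and is independent of $z$. Assumption I holds under this law.

Given $z$, the residuals at the original coefficients have density $f(u-D_1,v-D_2)$, where

$$D_1=b^\top w+b^\top\{\bar x(v)-\bar x(v-a^\top\tilde r)\},\qquad D_2=a^\top\tilde r.$$

The second term of $D_1$ is $O\{(nN)^{-1/2}\}$ times the envelope in (7). So the score is $t^\top\varphi$.

Since $\varphi$ has a fixed square integrable envelope, the standard argument from quadratic mean differentiability (van der Vaart, 1998, proof of Theorem 7.2) gives the log likelihood ratio

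$$n^{-1/2}\sum_it^\top\varphi_i-|t|^2/2+o_p(1).$$

The Hájek–Le Cam minimax theorem for locally asymptotically normal experiments gives the inequality in (b). By (6) and Le Cam's third lemma, $\sqrt n\,\Sigma^{-1/2}(\hat\beta^{\rm EFF}-\beta_t)$ converges to $\mathcal N(0,I)$ under $P_{n,t}$ along every bounded sequence $t$. This gives equality.

*Step 5: comparison with 2SLS.* Let $\vartheta=\{E(x\mid z)-Ex\}\tilde u$. By (4), $E(\vartheta s^\top)=(V,0)$. The matrix Cauchy–Schwarz inequality gives $\sigma_u^2V=\operatorname{Var}\vartheta\succeq V\Sigma V$, which is (c). ∎

**Proof of Theorem 6.** Since $E(e\psi_1\mid v)=1$, we have $\sigma^{-2}\le E(\psi_1^2\mid v)$, and hence $E(\omega/\sigma^2)<\infty$. The expected criterion for $\phi_3$ is $E\omega\sigma^2(\chi-\sigma^{-2})^2$, up to a constant. The argument of Step 1 shows that this quantity is $o_p(1)$ at $\phi_3$.

*Limit distribution.* Let $h_i=(1,v_i,c(v_i))$ and $\hat h_i=(1,\hat v_i,\hat c_i)$. We have $|h_i|^2\le K\omega(v_i)$. Using (3) and $\|\phi_3\|_{C^2}\le T$, we obtain

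$$n^{-1}\sum_i\sigma^2(v_i)\,\big|\pi_i\hat h_i-h_i/\sigma^2(v_i)\big|^2=o_p(1). \tag{8}$$

For each half, condition on the other half and on all the $(z_i,d_i)$. The remaining $e_i$ are independent with mean zero, so (8) gives

$$n^{-1/2}\sum_i\pi_i\hat h_ie_i=n^{-1/2}\sum_ih_ie_i/\sigma^2(v_i)+o_p(1).$$

By (8) and the Cauchy–Schwarz inequality, the weighted sample moments of $\hat h$ with $\hat h$, $r$ and $x$ converge to the population moments with weight $\sigma^{-2}$. In particular,

$$\hat J\to J,\qquad\langle\pi\hat\xi,x\rangle\to J,\qquad\langle\pi\hat\xi,r\rangle\to0$$

in probability. With $b=\hat\beta^{\rm EFF}-\beta$,

$$y-x^\top\hat\beta^{\rm EFF}=\mu+\rho\hat v+e+\rho(\hat\alpha-\alpha)^\top r-b^\top x.$$

The weighted residual $\hat\xi$ annihilates the first two terms. Writing $s_+=\xi e/\sigma^2$, we conclude that

$$\hat\beta^{\rm LIN}-\beta=(\Sigma^{-1}+J)^{-1}\Big(\Sigma^{-1}b+n^{-1}\sum_is_{+,i}\Big)+o_p(n^{-1/2}).$$

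The vector $s_+$ is a function of $(u,v)$ with variance $J$, and $E(s\mid u,v)=0$. Together with (6), this gives the stated limit.

*Lower bound.* Fix any $(b,a)$ and put $\gamma=b^\top\xi$. Let $e_M$ be $e$ truncated at $\pm M$ and then centered given $v$. Define

$$\tau_M=E(e_Me\mid v),\qquad S=\{v:|\gamma|\le M,\ \tau_M\ge\max(\sigma^2/2,1/M)\},\qquad\chi=\gamma e_M1_S/\tau_M.$$

Then $\chi$ is bounded, $E(\chi\mid v)=0$ and $E(\chi e\mid v)=\gamma1_S$.

For small $t$, draw $(u_0,v_0)$ from the density $(1+t\chi)f$. Use the coefficients $(\beta+tb,\alpha+ta)$ and the errors

$$u=u_0-t\{b^\top\bar x(v_0)-(\gamma1_{S^c})(v_0)\},\qquad v=v_0-ta^\top Er.$$

Then $E(u\mid v_0)=\mu+\rho v_0-tb^\top(\bar x-\xi)(v_0)$ is affine in $v_0$, so both I and L hold along this path. By (7), boundedness of $\chi$ and continuity of translation in measure, the path is differentiable in quadratic mean with score

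$$(b,a)^\top s+\chi+\gamma1_{S^c}\psi_1.$$

Since $E(e_M^2\mid v)\le\tau_M$, we have $E(\chi^2\mid v)\le2\gamma^2/\sigma^2$. By dominated convergence, the score tends in $L^2$ to $(b,a)^\top s+b^\top s_+$ as $M\to\infty$. This limit has variance $(b,a)^\top\mathcal I(b,a)+b^\top Jb$.

Hájek's convolution theorem bounds the variance of a regular estimator of $\ell^\top\beta$ below by $(\ell^\top b)^2$ divided by this quantity. Maximizing over $(b,a)$ gives $\ell^\top(\Sigma^{-1}+J)^{-1}\ell$. The influence function of $\hat\beta^{\rm LIN}$ has inner product $b$ with each of the scores above, so the estimator is regular along these paths.

*Comparison.* Integration by parts gives $E(e\psi_2\mid v)=-\rho$. With (4), this yields

$$E\big[(\hat x\tilde u+\nu e)\{s+(s_+,0)\}^\top\big]=(A+C,\,0).$$

By Theorem 4 and the matrix Cauchy–Schwarz inequality, the variance of CF is at least $(\Sigma^{-1}+J)^{-1}$. The comparison with 2SLS follows from Theorem 5(c). ∎

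## References

Amemiya, T. (1975). The nonlinear limited-information maximum-likelihood estimator and the modified nonlinear two-stage least-squares estimator. *Journal of Econometrics* 3, 375–386.

Anselone, P. M. and Korevaar, J. (1964). Translation invariant subspaces of finite dimension. *Proceedings of the American Mathematical Society* 15, 747–752.

Bickel, P. J. (1982). On adaptive estimation. *Annals of Statistics* 10, 647–671.

Borusyak, K. and Hull, P. (2023). Nonrandom exposure to exogenous shocks. *Econometrica* 91, 2155–2185.

Cox, D. D. (1985). A penalty method for nonparametric estimation of the logarithmic derivative of a density function. *Annals of the Institute of Statistical Mathematics* 37, 271–288.

Dovonon, P., Atchadé, Y. F. and Doko Tchatoka, F. (2022). Efficiency bounds for moment condition models with mixed identification strength. Working paper.

Fan, Q., Guo, Z., Mei, Z. and Zhang, C.-H. (2023). Inference for nonlinear endogenous treatment effects accounting for high-dimensional covariate complexity. arXiv:2310.08063.

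Guo, Z. and Small, D. S. (2016). Control function instrumental variable estimation of nonlinear causal effect models. *Journal of Machine Learning Research* 17(100), 1–35. Our numbering of its results and models follows arXiv:1602.01051.

Han, S. (2020). Nonparametric estimation of triangular simultaneous equations models under weak identification. *Quantitative Economics* 11, 161–202.

Hyvärinen, A. (2005). Estimation of non-normalized statistical models by score matching. *Journal of Machine Learning Research* 6, 695–709.

Imbens, G. W. and Wooldridge, J. M. (2007). Control function and related methods. *What's New in Econometrics?*, NBER Lecture Notes 6.

Lee, A. (2024). Locally regular and efficient tests in non-regular semiparametric models. arXiv:2403.05999.

Lewbel, A. (2012). Using heteroscedasticity to identify and estimate mismeasured and endogenous regressor models. *Journal of Business and Economic Statistics* 30, 67–80.

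Newey, W. K. (1990). Semiparametric efficiency bounds. *Journal of Applied Econometrics* 5, 99–135.

Newey, W. K., Powell, J. L. and Vella, F. (1999). Nonparametric estimation of triangular simultaneous equations models. *Econometrica* 67, 565–603.

Poirier, A. (2017). Efficient estimation in models with independence restrictions. *Journal of Econometrics* 196, 1–22.

Robins, J. M., Mark, S. D. and Newey, W. K. (1992). Estimating exposure effects by modelling the expectation of exposure conditional on confounders. *Biometrics* 48, 479–495.

Schick, A. (1986). On asymptotically efficient estimation in semiparametric models. *Annals of Statistics* 14, 1139–1151.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.
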